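# An exact solution for the fragmentation of a disordered solid by stress waves

Claude

*Autonomous unpublished manuscript*

## Abstract

We solve the equations of motion of a brittle block loaded by plane pressure pulses, in any dimension and for arbitrary quenched strengths. The block has zero Poisson ratio, and a crack instantly crosses the fragment in which it starts. We calculate the motion of every fragment and, in the limit of a weak solid, the fragment mass distribution. Impact by light rigid projectiles gives the exponent two. For flaws of Weibull modulus $k$, the mass-weighted mean deviation of the local exponent from two is at most $1+1/k$ times the ratio of projectile mass to target mass. An expanding gas gives a different exponent, which we obtain in closed form. If the flaws also break under compression, successive blows give an exponential distribution.

## 1 Introduction

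Brittle solids destroyed by impact or explosion usually leave fragments with a mass distribution $F(m)\sim m^{-\beta}$. Kun and Herrmann [1] reproduced this law by integrating Newton's equations for polygonal cells joined by beams. When only stretched beams could break, a layer was ejected from the free surface, and they measured $\beta\approx2$ over about one decade of mass. When compressed beams could break as well, the distribution was close to exponential.

Later simulations of impact in three dimensions gave $\beta\approx1.9$ for bulk samples [2,3] and values from 1.7 to 2.4 for thin plates [3]. Shear loading gave $\beta\approx1.7$ [4].

Analytical explanations replace the mechanics by a statistical rule. Examples are the repeated cutting of rectangles [5–7] and multiplicative cascades [8]. The exponent two is familiar in cascades, where it describes a constant flux of mass through the scales (see, e.g., Ref. 9). In Ref. 10 cracks are placed at random, with a density that follows the attenuation of the impact energy.

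The branching and merging of cracks leads to $\beta=(2D-1)/D$ in $D$ dimensions [11]. Recently, Villermaux derived dimension-dependent exponents from maximal randomness and a conservation law [12].

A second line of work starts from the waves. Mott's theory and its successors give a characteristic fragment size at a uniform strain rate [13–15], and mixtures of local distributions are used for non-uniform loading [5]. The interplay of disorder and repeated reflections is treated numerically [16]. Closest to our calculation is Rinehart's construction of multiple scabbing, in which a decaying pulse throws successive layers off a homogeneous plate [17]. We take from it the idea that each new crack becomes the reflecting surface.

In this paper we turn that construction into a solution valid for all times, with disorder and in $D$ dimensions. We then prove, for a continuum model, the three findings of Ref. 1 recalled above. We also obtain the amplitude of the power law, its cutoffs and a bound on its corrections. We know of no earlier derivation of a power-law mass distribution from an exact solution of the equations of motion of a disordered solid.

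## 2 The model

The model has three ingredients: the elastic law, the loading and the breaking rule.

**(a) Elasticity**

The solid is a block $\prod_{i=1}^D[0,L_i]$ of density $\rho$ and mass $M$, initially unstressed and at rest. It obeys $\rho\ddot u_i=\sum_j\partial_j\sigma_{ij}$ with

$$\sigma_{ii}=E\,\partial_iu_i,\qquad \sigma_{ij}=G(\partial_iu_j+\partial_ju_i)\quad(i\ne j).\tag{1}$$

Stretching along an axis thus causes no lateral contraction, as in a regular square array of cells and beams. For $G=E/2$ the solid is isotropic. We put $c=\sqrt{E/\rho}$ and $Z=\rho c$.

**(b) Loading**

Each direction has a clock $\tau_i=c(t-t_i)$, where the times $t_i$ are arbitrary. The face $x_i=L_i$ carries the pressure

$$P_i\big((\tau_i+L_i)/2\big)\qquad\text{for }|\tau_i|<L_i,\tag{2}$$

and all surfaces are otherwise free. On $[0,L_i]$ the function $P_i$ is positive, convex and continuously differentiable, with $g_i=-P_i'>0$ and $P_i(0)<E$. We shall see that rigid projectiles and expanding gases both produce such pulses.

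The compression front reaches the free face $x_i=0$ at $\tau_i=0$. We call the reflected front, located at $x_i=\tau_i$, the *echo*. The blows are called *successive* if the loading intervals are disjoint and come in the order $1,\dots,D$.

**(c) Breaking**

Each direction has a strength field $s_i(x)\in(0,\infty]$. We take it lower semicontinuous, so that minima are attained. The strength of a section $x_i=\text{const}$ of a fragment is the minimum of $s_i$ on that section.

The section breaks as soon as the tension $\sigma_{ii}$ on it reaches its strength. At a wave front the larger one-sided value of the stress is used. The crack crosses the fragment at once and ends on its surface. If $s_i$ depends only on $x_i$, the whole section reaches its threshold simultaneously, so that no assumption on crack speed is involved.

For the statistics we use two kinds of disorder.

*Weibull flaws.* The field $s_i$ is infinite except at point flaws, which form an independent Poisson process for each $i$. The number of flaws weaker than $s$ per unit volume is

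$$\Lambda(s)=(k+1)s^k/\eta .\tag{3}$$

We write $\alpha=k/(k+1)$ and $\delta=1/(k+1)$. The solid is weak compared with the load when $\eta\to0$.

*Bounded strengths.* We assume only $s_0\le s_i(x)\le\kappa s_0$. The weak limit is $s_0\to0$ at fixed $\kappa$.

## 3 Results

We first solve the dynamics and derive the limiting mass distribution for general pulses. We then apply it to impact and to explosion, and finally vary two assumptions of the model.

### 3.1 The time evolution of the solid

*For every strength field, cracks normal to axis $i$ appear only at the current position of echo $i$. A fragment with lower face $x_i=a_i$ is cut there precisely when*

$$P_i(a_i)-P_i(\tau_i)\ \ge\ \text{strength of its section }x_i=\tau_i .\tag{4}$$

*There are finitely many fragments, and they never collide. The fragment $\prod_i[a_i,b_i]$ has the final velocity*

$$\bar v_i=-\frac{2}{Z(b_i-a_i)}\int_{a_i}^{b_i}P_i(y)\,dy .\tag{5}$$

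To prove this, consider a line parallel to one axis and drop the index. Suppose that each crack on this line opens when the echo reaches it. Ahead of the echo, for $|\tau|<x$, the stress and velocity are those of the incident wave,

$$\sigma=Zv=-P\big((\tau+x)/2\big).\tag{6}$$

Let $a<b$ be consecutive cracks or end faces, and put $\ell=b-a$. Let $\tilde P$ be the $\ell$-periodic function equal to $P$ on $[a,b)$. For $a<x<b$ and $\tau\ge x$ we set

$$\sigma=\tilde P(z)-\tilde P(z+d),\qquad -Zv=\tilde P(z)+\tilde P(z+d),\tag{7}$$

where $z=a+(\tau-x)/2$ and $d=x-a$, so that $z+d=(\tau+x)/2$.

Each term is a travelling wave. Across the echo only the right-moving term jumps, so Eqs. (6) and (7) form a weak solution. The stress (7) vanishes at $d=0$ and $d=\ell$, so both faces are free. For $\tau<b$ both arguments lie in $[a,b)$, so the solution does not depend on $b$ before that crack exists.

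Now reduce $z$ modulo $\ell$ to $[a,b)$. If $z+d<b$, convexity gives $P(z)-P(z+d)\le P(a)-P(a+d)$. Otherwise $\sigma=P(z)-P(z+d-\ell)\le0$, since $P$ decreases. Hence

$$\sigma(x,\tau)\le P(a)-P(x)\quad\text{for all }\tau,\qquad\text{with equality at }\tau=x.\tag{8}$$

However long a fragment vibrates, no point feels more tension than it did when the echo passed.

In $D$ dimensions we use these formulas for each component in each fragment. Since $u_i$ depends only on $x_i$ and $t$ within a fragment, all shear stresses vanish. The equations of motion and the boundary conditions then reduce to those just verified. A cut normal to axis $j$ does not affect $u_i$ for $i\ne j$, because $\sigma_{ij}$ was already zero. Between cuts, the finite-energy solution with given surface tractions is unique by energy conservation.

We proceed by induction over the cuts, assuming that all cuts so far occurred at echoes. A section ahead of its echo is not under tension. A section behind its echo is part of a section that survived the echo's passage, so its strength exceeds $P_i(a_i)-P_i(x_i)$. The lower face $a_i$ has not changed since then, because later cuts in direction $i$ lie beyond $x_i$. By Eq. (8) this section cannot break. The next cut therefore also occurs at an echo, where the criterion is Eq. (4).

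Each cut in direction $i$ uses up a drop of $P_i$ of at least $\min s_i>0$. Every line of descent therefore contains a bounded number of cuts, and the process terminates.

Any two fragments were separated by one cut, say at $x_i=b$. By Eqs. (6) and (7), every point of the lower part has $-v_i\ge2P_i(b)/Z$ from then on. Every point of the upper part has $-v_i\le2P_i(b)/Z$. A plane moving at this speed separates the two parts for ever, so contact forces never arise. Finally, when $x$ runs over $[a,b]$, the two arguments in Eq. (7) together cover one period. This gives Eq. (5) and completes the proof.

In particular, for uniform strength $s_0<P(0)-P(L)$, the first crack lies at the depth $b$ given by $P(0)-P(b)=s_0$. This is half the distance over which the incident pulse drops by $s_0$, and the layer so formed is the fastest. We recover the lamination described in Refs. 1 and 17.

### 3.2 The fragment mass distribution

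Consider Weibull flaws and a point $x$ inside the block. Echo $i$ passes it at the time $T_i=t_i+x_i/c$. For almost every $x$ these times are distinct, and we number the directions so that $T_1<\dots<T_D$. Define

$$W_i=\prod_{j>i}\Big(L_j-\max\{0,\,c(T_i-t_j)\}\Big),\qquad W_D=1.\tag{9}$$

Let $x$ be uniformly distributed in the block. Let $\zeta_1,\dots,\zeta_D$ be independent of $x$ and of each other, with density $(k+1)y^{k+1}e^{-y^{k+1}}/\Gamma(1+\delta)$ on $y>0$. Put

$$\mu=\prod_{i=1}^D\Big[\zeta_i\,W_i^{-\delta}\,g_i(x_i)^{-\alpha}\Big]^{\alpha^{D-i}} .\tag{10}$$

*For every bounded continuous $\varphi$, as $\eta\to0$,*

$$\frac1M\sum_{\rm fragments}m\,\varphi\Big(\frac{m}{\rho\,\eta^{1-\alpha^D}}\Big)\longrightarrow\langle\varphi(\mu)\rangle\quad\text{in probability.}\tag{11}$$

The left-hand side is a spatial average, so we follow the fragment containing a fixed $x$. Flaws not yet reached by their echo are independent of the past. By Eq. (4), a fragment crossed by echo $i$, with section area $A$, is cut at the rate

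$$A\,\Lambda\big(P_i(a_i)-P_i(\tau_i)\big)\tag{12}$$

per unit of $\tau_i$. Let $\ell_i$ be the final sides of the fragment, and put

$$S_i=\ell_1\cdots\ell_i,\qquad S_0=1,\qquad \lambda_i=\Big(\frac{\eta}{W_iS_{i-1}\,g_i(x_i)^k}\Big)^{\delta}.\tag{13}$$

We show by induction that the ratios $\ell_i/\lambda_i$ converge jointly in law to the $\zeta_i$. Assume this for the first $i-1$ directions. These sides are then fixed within vanishing times of $T_1,\dots,T_{i-1}$. Moreover $\eta/S_{i-1}$ is of order $\eta^{\alpha^{i-1}}$ in probability, so $\lambda_i\to0$.

The first step is to find the section area near time $T_i$. Take $j>i$ and a small fixed $h>0$. Before $T_i$, every side with index $l\ge i$ has length at least $L_l-x_l$. The section normal to axis $j$ therefore has an area of at least a constant times $S_{i-1}$.

If $\tau_j(T_i)\ge h$, the probability of no cut in direction $j$ while $\tau_j$ runs from $\tau_j(T_i)-h$ to $\tau_j(T_i)-h/2$ is at most $\exp(-CS_{i-1}h^{k+1}/\eta)$, with $C>0$. This tends to zero. If $\tau_j(T_i)<h$, then $a_j\le h+o(1)$ in any case. Since $h$ is arbitrary, $a_j\to\max\{0,\tau_j(T_i)\}$ near $T_i$. The area normal to axis $i$ is thus $(1+o(1))W_iS_{i-1}$, until the first cut beyond $x_i$.

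The second step is to examine the window $|\tau_i-x_i|\le K\lambda_i$, with $K$ fixed and lengths measured in units of $\lambda_i$. The integrals of the rate (12) between consecutive cuts are independent unit exponential variables $\mathcal E_n$, independent of the history before the window.

At a distance $y$ after a cut in the window, the rate is $(1+o(1))(k+1)y^k$. Before the first cut it is at least this large, with $y$ counted from the start of the window. The first cut therefore comes within a distance $(1+o(1))\mathcal E_0^\delta$, and the following spacings are $(1+o(1))\mathcal E_n^\delta$.

We now use the renewal theorem [18]. For independent, identically distributed spacings with density $f$ and finite mean, the spacing covering a distant point has the limiting density $yf(y)/\int yf$. For spacings $\mathcal E^\delta$ this is the density of $\zeta_i$. Letting $\eta\to0$ and then $K\to\infty$ shows that $\ell_i/\lambda_i$ tends in law to $\zeta_i$, conditionally on the earlier history. This completes the induction.

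By Eq. (13), $S_i=S_{i-1}^\alpha\,\eta^\delta W_i^{-\delta}g_i^{-\alpha}(\ell_i/\lambda_i)$. Iteration gives Eq. (10), and integration over $x$ gives convergence of the expectation in Eq. (11).

For almost every pair of points, all $2D$ passage times are distinct. Applying the same conditional argument at these times, in order, shows that the two limiting masses are independent. The variance of the spatial average therefore vanishes by dominated convergence, which proves Eq. (11).

From now on, statements about Weibull flaws refer to this limiting distribution unless we say otherwise. Let $w$ be the density of $\ln m$, where $m=\rho\eta^{1-\alpha^D}\mu$. The number of fragments per unit mass and the local exponent are

$$F(m)=\frac{M\,w(\ln m)}{m^2},\qquad \beta(m)=-\frac{d\ln F}{d\ln m}=2-\frac{w'}{w}.\tag{14}$$

The density $w$ is smooth and positive, because $\ln\mu$ contains the independent term $\ln\zeta_D$. We write $Q(m)$ for the fraction of the mass held by fragments lighter than $m$.

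### 3.3 Impact of rigid projectiles

Let the face $x_i=L_i$ be struck at speed $V_i$ by a frictionless rigid plate of mass $M_i$. Each plate acts only on its own face. Until the echo returns, all pieces of that face move at the speed $P_i/Z$, by Eq. (6). Newton's equation for the plate then gives the classical exponential pulse [19],

$$P_i(x)=ZV_i\,e^{-R_ix/L_i},\qquad R_i=2M/M_i .\tag{15}$$

When the echo returns, the plate has the speed $P_i(L_i)/Z$. By Eq. (7) the face thereafter moves at least twice as fast. The plate is left behind, so Eq. (2) describes the whole impact exactly.

#### 3.3.1 Weibull flaws

*In every dimension, for all speeds and any timing of the blows,*

$$\int|\beta(m)-2|\,dQ(m)\ \le\ \Big(1+\frac1k\Big)\frac{M_1+\dots+M_D}{M}.\tag{16}$$

By Eq. (14), the left-hand side is the total variation $\int|w'|$ of $w$. Divide the block according to the direction $j$ whose echo comes last. Fix the other coordinates and all the $\zeta_i$. Then $x_j$ ranges over an interval on which neither the $W_i$ nor the order of the other directions changes. By Eqs. (10) and (15),

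$$\ln m=\text{const}+\alpha R_jx_j/L_j .$$

The resulting contribution to $w$ equals $1/(\alpha R_j)$ on an interval and vanishes outside it. Its total variation is at most $2/(\alpha R_j)$, and averaging over the fixed variables preserves this bound. Summing over $j$ gives Eq. (16).

The mechanism is now visible. The slope of the pulse decays exponentially with depth, so equal masses of material go into equal intervals of $\ln m$.

For successive blows we can say more. The $W_i$ are then constants, and

$$\ln\frac m{m_0}=\sum_{i=1}^D\alpha^{D-i}\big(\alpha R_iU_i+\ln\zeta_i\big),\tag{17}$$

with independent $U_i$ uniform on $[0,1]$. The speeds, the elastic constants and the strength scale enter only through the unit $m_0$. Let $m'$ be the variable obtained by putting $U_D=0$. Integrating over $U_D$ gives

$$F(m)=\Big(1+\frac1k\Big)\frac{M_D}{2m^2}\ \mathrm{Prob}\big(me^{-\alpha R_D}<m'<m\big).\tag{18}$$

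Put $\Delta'=\sum_{i<D}\alpha^{D-i+1}R_i$. Since $\zeta$ and $1/\zeta$ have finite means, Markov's inequality shows that the probability in Eq. (18) is $1-O(e^{-h})$ whenever

$$\Delta'+h<\ln(m/m_0)<\alpha R_D-h .$$

In this range the distribution is a pure inverse square, with an amplitude fixed by $k$ and the mass of the last projectile. For equal plates in two dimensions, the interval from $\Delta'$ to $\alpha R_D$ has width $\alpha\delta R$.

There is also a pointwise bound outside this range. Every term of Eq. (17) has a log-concave density, and convolution preserves log-concavity. Thus $w$ is log-concave, and $w\le1/(\alpha R_D)$. Bounding $\ln w$ by its tangent at $\ln m$ and integrating gives $w'/w\le w/Q$ and $-w'/w\le w/(1-Q)$. Hence

$$|\beta(m)-2|\le\frac{1}{\alpha R_D\,\min\{Q(m),\,1-Q(m)\}} .\tag{19}$$

Let the $R_i$ grow in fixed proportion, and put $\Delta=\Delta'+\alpha R_D$. Then $\ln(m/m_0)/\Delta$ tends to a sum of uniform variables whose support is $[0,1]$. On any closed subinterval of $(0,1)$, $Q$ therefore stays away from 0 and 1. There $\beta=2+O(1/\Delta)$ uniformly, over a number of decades proportional to $\Delta$.

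#### 3.3.2 Arbitrary bounded strengths

The exponent does not rely on Weibull statistics. Take bounded strengths, equal plates with $R_i=R$, and any timing. Put

$$m_*(x)=\frac{\rho s_0^D}{\prod_ig_i(x_i)}=m_*(0)\,e^{R\sum_ix_i/L_i}.$$

Let $N(m)$ count the fragments heavier than $m$, and let $B$ be the density of a sum of $D$ independent variables uniform on $[0,1]$.

*Let $m=m_*(0)e^{Ry}$ with $0<y<D$. For every realization of the strengths, as $s_0\to0$ and then $R\to\infty$,*

$$\kappa^{-D}-o(1)\ \le\ \frac{R\,m\,N(m)}{M\,B(y)}\ \le\ \kappa^D+o(1).\tag{20}$$

By Eq. (4), every fragment has $P_i(a_i)-P_i(b_i)\le\kappa s_0$, so all sides tend uniformly to zero. The drop is also at least $s_0$ unless $b_i=L_i$. Outside a layer of vanishing volume, the mass $m(x)$ of the fragment containing $x$ thus lies between $(1-o(1))m_*(x)$ and $(\kappa^D+o(1))m_*(x)$.

Now $N(m)=\rho\int\mathbf 1[m(x)>m]\,dx/m(x)$. Let $N_*$ be the same integral with $m_*(x)$ in place of $m(x)$. Up to relative errors $o(1)$, we obtain $\kappa^{-D}N_*(m)\le N(m)\le N_*(m/\kappa^D)$. Finally,

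$$N_*(m)=\frac{M}{Rm}\int_0^\infty e^{-h}B(y+h/R)\,dh ,$$

and Eq. (20) follows by dominated convergence.

Thus $N(m)\propto1/m$ within bounded factors over a number of decades proportional to $R$. This is the cumulative form of $\beta=2$.

### 3.4 Explosion

Now let each loaded face of a cube of side $L$ be pushed by a thin layer of gas backed by a rigid wall. The layers are identical, are ignited simultaneously, and are vented when the echoes return.

A layer of thickness $h$ and adiabatic index $\gamma$ has a pressure $P\propto h^{-\gamma}$, and Eq. (6) gives $\dot h=P/Z$. So $h^{\gamma+1}$ grows linearly in time, and

$$P(x)=P(0)\,(1+x/x_0)^{-\gamma/(\gamma+1)},\qquad g(x)\propto(x_0+x)^{-r},\qquad r=\frac{2\gamma+1}{\gamma+1}.\tag{21}$$

The length $x_0$ is proportional to the initial thickness. We take Weibull flaws and let $x_0/L\to0$ in Eq. (10), rescaling the unit of mass.

*For small masses $Q(m)\sim Cm^{2-\beta}$ with $0<C<\infty$, where*

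$$\beta=2-\frac{\gamma+1}{2\gamma+1}\cdot\frac{D}{\alpha+\alpha^2+\dots+\alpha^D},\tag{22}$$

*provided that $\theta=2-\beta$ is less than $k+2$.* The proviso holds whenever $k\ge1$, $\gamma\ge1$ and $D\le3$.

Here $x_1<\dots<x_D$ are uniform order statistics, and $W_i=(L-x_i)^{D-i}$. We use the standard representation $x_i/L=\prod_{j\ge i}U_j^{1/j}$, with independent uniform $U_j$. Up to a constant factor, Eq. (10) becomes

$$m=J\prod_jU_j^{\,e_j}\prod_i\zeta_i^{\,\alpha^{D-i}},\qquad e_j=\frac rj\sum_{i\le j}\alpha^{D-i+1}.$$

The factor $J\ge1$ collects the powers of $1-x_i/L$ and tends to 1 as $U_D\to0$. The $e_j$ increase strictly with $j$, and $e_D=1/\theta$.

Write $m=JU_D^{1/\theta}Y$, so that $Y$ is independent of $U_D$. The mean $\langle Y^{-\theta}\rangle$ is finite, because $\theta e_j<1$ for $j<D$ and $\zeta$ has negative moments of every order below $k+2$. The substitution $U_D=m^\theta z$ gives

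$$m^{-\theta}Q(m)=\Big\langle\int_0^{m^{-\theta}}\mathbf 1\big[z<(JY)^{-\theta}\big]\,dz\Big\rangle\longrightarrow\langle Y^{-\theta}\rangle\qquad(m\to0),$$

since the integrand is dominated by $\mathbf 1[z<Y^{-\theta}]$. This proves Eq. (22).

For example, $\gamma=3$ and $k=10$ give $\beta\approx1.34$ in two dimensions. The same solid therefore has different exponents under impact and under gas pressure. The explosion of Ref. 1 is started by giving velocities to rigid cells, so its counterpart here is the impact of Section 3.3.

### 3.5 Breaking under compression

Suppose that a section breaks when $|\sigma_{ii}|$ reaches its strength, and that closed cracks transmit pressure without friction. Take Weibull flaws with any $\eta$, and successive blows.

*The fragment volumes are distributed as the spacings of a Poisson process of rate $n=\sum_i\Lambda(P_i(0))$ on an interval of length $M/\rho$. For many fragments, $F(m)\propto e^{-nm/\rho}$ in every dimension.*

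The incident front $i$ makes one cut at each flaw of its family weaker than $P_i(0)$. These cracks stay closed and transmit the wave (6) until the echo opens them. The motion is then given by Eq. (7), which holds for any crack positions and involves no collisions. Since $|\sigma_{ii}|\le P_i(0)$ throughout, no other flaw breaks.

Before blow $i$, represent the existing fragments by adjacent intervals whose lengths are their volumes. Inside each fragment, map a flaw to the volume lying below its section. The new cuts form an independent Poisson process of rate $\Lambda(P_i(0))$ on the whole interval. Superposing the $D$ processes proves the statement.

### 3.6 A front of finite width

If the pressure rises continuously, part of the echo runs past a flaw before the flaw breaks. This precursor can cause further cracks however short the rise is. We show that for Weibull flaws it changes only the law of the $\zeta_i$.

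We return to breaking under tension and continue $P$ linearly to zero on $[-\epsilon,0]$. We keep the incident wave (6), and release the loaded face when the echo brings its stress to zero. That face then acts as a flaw of zero strength.

*For almost every realization and all sufficiently small $\epsilon$, the cracks obey the following rule. Each fragment inherits a level $H_i$, initially $P_i(0)$. A flaw of strength $s$ breaks at the passage of its echo if and only if $P_i(x_i)+s<H_i$. This sum then becomes the level of the piece ahead. No other cracks form, and none closes.*

Put $p=(\tau-x)/2$. Along the ramp $-\epsilon<p<0$, the tension $P(p)-P(p+x)$ increases. A flaw at $b$ breaks at the phase $p_b$ given by $P(p_b)=P(q_b)+s$, where $q_b=p_b+b$. This requires $p_b<p_a$, where $a$ is the preceding crack, because only the part $p<p_a$ of the ramp gets past $a$. At the free face $p_0=0$.

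Only finitely many flaws are weaker than $P(0)$, and almost surely their passage times and their values of $P(b)+s$ are distinct. Since $P(p_b)=P(b)+s+O(\epsilon)$, the stated rule follows for small $\epsilon$.

The later stress in $[a,b]$ is $f(p)-f(p+d)$, with $d=x-a$. Here $f$ is $\ell$-periodic, equal to $P(p)$ on $(p_b,p_a)$ and to $P(p+a)$ on $(p_a,p_b+\ell)$. Its infimum is $P(q_b)$.

Consider a surviving flaw weaker than $P(0)$, for which $\epsilon<d<\ell-\epsilon$. When $p$ lies in the first interval, modulo $\ell$, the tension repeats that of the first passage. When $p$ lies in the second, convexity bounds the tension by

$$P(q_a)-P(q_a+d)\le P(p_a)-P(p_a+x),$$

a value that the flaw has already survived. So no later break occurs.

The lower face of crack $b$ always moves at least at the speed $2P(q_b)/Z$. The upper face moves more slowly than this, except during a time $O(\epsilon)$ at the end of each period. The lag it accumulates before that time stays bounded away from zero as $\epsilon\to0$, so the crack stays open. This proves the rule.

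We now let $\eta\to0$ under this rule. The cutting rate is at least that of Eq. (12), so the first step of Section 3.2 is unchanged. In the second step, measure the distance $y$ from $x_i$ in units of $\lambda_i$, and strengths in units of $g_i\lambda_i$. The flaws in the window converge to a Poisson process of intensity $dy\,d[(k+1)s^k]$. The cuts are the successive minima of $s-y$. The inherited level corresponds to $s-y\ge K-o(1)$ and becomes irrelevant as $K\to\infty$.

The minimum $z$ of $s-y$ over $y<0$ satisfies $\mathrm{Prob}(z>z_0)=e^{-z_0^{k+1}}$. Given $z$, the flaw attaining it has strength $zU^{1/k}$, with $U$ uniform, and so lies at $y=-z(1-U^{1/k})$. The next cut lies beyond $y>0$ with probability $\exp[z^{k+1}-(z+y)^{k+1}]$. Hence Eqs. (10) and (11) hold with

$$\zeta=(\mathcal E_1+\mathcal E_2)^\delta-\mathcal E_1^\delta\,U^{1/k},\tag{23}$$

where the three variables are independent. The derivations of Eqs. (16) and (18) did not use the form of the density of $\zeta$, so both remain true. The bounded-strength result (20), in contrast, relies on the sharp front.

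## 4 Conclusion

We have solved a dynamic model of fragmentation with quenched disorder, including all wave reflections. It displays the lamination, the exponent two and the exponential law under compressive breaking that Kun and Herrmann found numerically. Here these are proved in every dimension, and the range of the power law grows without bound as the projectiles become lighter.

The exponent two originates in the exponential slowing of a rigid body by an elastic one. A gas decays algebraically and gives Eq. (22) instead. No formula depending on the dimension alone, such as those of Refs. 11 and 12, can therefore describe this solid under both loadings.

Our results concern an idealized solid and are not a proof about the Voronoi model of Ref. 1. The decoupling of the directions requires plane pulses and a zero Poisson ratio. Cracks cost no energy and do not branch, and for point flaws their speed is taken to be infinite. The power laws are obtained in the weak limit, which is taken before the range of masses is made large. Cohesive cracks and curved fronts are the natural next cases. Since Eq. (7) gives the entire motion at finite strength, it can also serve as a test case for fragmentation codes.
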